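\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jmin}{\operatornamewithlimits{\mathit j-min}}
\newcommand{\jmax}{\operatornamewithlimits{\mathit j-max}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\null\hfill$\Box$\par\medskip}

\begin{document}

\title{Exact estimates for order statistics\\ and the Karhunen--Lo\`eve basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove exact comparison inequalities for sums of order statistics. Let $X$ be
a centered Gaussian vector with independent coordinates of standard deviations
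$x_1,\dots,x_n$, and let $Y$ be an orthogonal image of $X$. Mallat and Zeitouni
conjectured that the expected sum of the $k$ smallest squared coordinates is at
least as large for $Y$ as for $X$, and proved this for $k=n-1$. We prove it for
$k=1$ and all $x_i$, for every $k\le\frac18\min_i x_i\cdot\sum_i 1/x_i$, and for
every $k$ such that the $n-k$ largest squared coordinates of $X$ have expected
sum at least $50(n-k)\max_i x_i^2$. The last two conditions follow from bounds on
Orlicz functionals of $(1/x_i)$ and $(x_i)$. Neither bounds the condition number,
and the constants do not depend on $n$. The remaining values of $k$ are not
settled here.
\end{abstract}

\section{Introduction}

In this paper we compare sums of order statistics of a Gaussian vector in
different orthonormal bases. Such sums measure the quality of nonlinear
approximation: one expands a signal in a basis, keeps the $m$ coefficients of
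largest modulus and discards the other $k=n-m$. We refer to \cite{M} for the role
of this procedure in signal and image processing, and to \cite{DN} for the general
theory of order statistics.

For a random vector $Z$ in $\R^n$, the mean square error and the retained energy are
$$
 \cE_k(Z)=\E\sum_{j=1}^k\jmin_{1\le i\le n}Z_i^2
 \qquad\mbox{and}\qquad
 \cR_m(Z)=\E\sum_{j=1}^m\jmax_{1\le i\le n}Z_i^2 ,
$$
where $j$-min and $j$-max denote the $j$-th smallest and the $j$-th largest term.
Let $\xi_1,\dots,\xi_n$ be independent $N(0,1)$ variables, let $x_1,\dots,x_n>0$,
and put
$$
 X=(x_1\xi_1,\dots,x_n\xi_n),\qquad Y=UX,
$$
where $U$ is an orthogonal matrix. Thus $X$ is a Gaussian signal written in its
Karhunen--Lo\`eve basis and $Y$ is the same signal in another basis. In 2000
Mallat and Zeitouni \cite{MZ} conjectured that, for all $k$,
\begin{equation}\label{conj}
 \cE_k(X)\le\cE_k(Y).
\end{equation}
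Since $|X|=|Y|$, this is equivalent to $\cR_m(Y)\le\cR_m(X)$ with $m=n-k$.

In \cite{MZ} the conjecture was proved for $m=1$. The proof first replaces $Y$ by a
vector with the same variances and independent coordinates, using \v{S}id\'ak's
inequality \cite{S}, and then uses majorization of the variances. An example of van
Handel, also given in \cite{MZ}, shows that the first step fails already for $n=3$,
$m=2$. Building on the estimates of Gordon, Litvak, Sch\"utt and Werner
\cite{GLSW1,GLSW2}, Litvak and Tikhomirov \cite{LT} proved that
$$
 \cE_k(X)\le C\,\cE_k(Y)
$$
with an absolute constant $C$. More recently Gao, Ji and Liu \cite{GJL} gave a
correlation-gap bound, which also involves a multiplicative loss. See \cite{K} for
related extremal problems on Gaussian minima. To our knowledge, $m=1$ is the only
nontrivial value of $m$ for which (\ref{conj}) has been published with constant one.

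Here we prove (\ref{conj}) with constant one if $k=1$, if
$$
 8k\le\min_i x_i\cdot\sum_{i=1}^n\frac1{x_i},
$$
or if
$$
 \cR_m(X)\ge50\,m\max_i x_i^2 .
$$
In the second case the large $x_i$ may be arbitrarily large, and in the third the
small $x_i$ may be arbitrarily small. This falls short of the full conjecture: the
values of $k$ between these two ranges are not covered. The precise statements are
in Section~\ref{main}.

Our starting point is the idea of \cite{GLSW2} that an order statistic of
$(x_i\xi_i)$ can be located by an Orlicz norm built from the tail $F$ of $|\xi_1|$,
the key fact being the convexity of $N=-\ln F$. There it yields estimates up to
multiplicative factors. We use such estimates only to show that the level at which
coefficients are discarded lies below, or far above, all the $x_i$. This in turn
determines the sign of a derivative at an extremal configuration, so nothing is lost
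in the final inequality. For small $k$ the extremal problem concerns independent
variables. For small $m$ it concerns covariance matrices, and the main new tool is
an inequality for the gradient of $\cR_m$ with respect to the covariance
(Lemma~\ref{row}).

Throughout, $\varphi$ is the standard Gaussian density, $\alpha=\sqrt{2/\pi}$, and
$$
 F(t)=\PP(|\xi_1|>t),\qquad N(t)=\ln\frac1{F(t)}\qquad(t\ge0).
$$
For $z\in(0,\infty)^n$ we write $z\xi=(z_1\xi_1,\dots,z_n\xi_n)$ and
$S(z)=\sum_i1/z_i$.

\section{Preliminaries. Orlicz functions and majorization}\label{prel}

For an increasing function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$, set
$$
 \|y\|_M=\inf\Big\{\rho>0\ :\ \sum_{i=1}^nM(|y_i|/\rho)\le1\Big\}.
$$
This is the Orlicz norm when $M$ is convex. As in \cite{GLSW2}, we use the notation
without convexity as well.

The function $N$ is strictly increasing and convex \cite[Section 6]{GLSW2}, with
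$N(0)=0$ and $N'(0)=\alpha$. Hence
\begin{equation}\label{power}
 F(t)\le e^{-\alpha t}\qquad\mbox{and}\qquad F(st)\le F(t)^s\qquad(t\ge0,\ s\ge1).
\end{equation}
It also follows that, for $t>0$,
\begin{equation}\label{logconv}
 w\mapsto N(te^{-w})\quad\mbox{is strictly convex on }\R .
\end{equation}
Further elementary estimates for $F$ are collected in Section~\ref{gauss}.

Let $\cP(x)$ be the set of those $z\in(0,\infty)^n$ for which $(\ln z_i)_i$ lies in
the convex hull of the permutations of $(\ln x_i)_i$. This set is compact, and
$\min_i z_i\ge\min_i x_i$ on it. We need two classical facts; see \cite{MOA} for
background.

\smallskip\noindent
(P1) If a matrix has singular values $x_1,\dots,x_n$ and positive eigenvalues
$l_1,\dots,l_n$, then $l\in\cP(x)$. This is Weyl's inequality \cite{W}, combined with
Rado's description of majorization as membership in the convex hull of the
permutations.

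\smallskip\noindent
(P2) If $z\in\cP(x)$ is not a permutation of $x$, then there are $a\ne b$ with
$z_a\ge z_b$ and $s>0$ such that replacing $(z_a,z_b)$ by $(z_ae^s,z_be^{-s})$ gives
again a point of $\cP(x)$. Indeed, $(\ln z_i)_i$ lies in the relative interior of a
face of the permutohedron which contains an edge, and every edge is parallel to a
difference of two coordinate vectors.

\section{The main results}\label{main}

In the three theorems below $X$ and $Y=UX$ are as in the Introduction. Note that if
$Y$ has independent coordinates, then their variances are a permutation of
$(x_i^2)$, and equality holds in (\ref{conj}).

For the smallest coordinate the comparison holds for the whole distribution.

\begin{theo}\label{T1}
For all $x_1,\dots,x_n>0$ and all $t>0$,
$$
 \PP\Big(\min_{1\le i\le n}|Y_i|>t\Big)\ge\PP\Big(\min_{1\le i\le n}|X_i|>t\Big),
$$
with equality only if $Y$ has independent coordinates. In particular, (\ref{conj})
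holds for $k=1$.
\end{theo}

\noindent{\bf Remark.} Together with the case $m=1$ from \cite{MZ}, this proves the
conjecture for $n\le3$.

\medskip

The second theorem deals with sums of $k$-min.

\begin{theo}\label{T2}
Let $k\ge1$ and assume that
\begin{equation}\label{H2}
 8k\le\min_{1\le i\le n}x_i\cdot\sum_{i=1}^n\frac1{x_i}.
\end{equation}
Then $\cE_k(X)\le\cE_k(Y)$, with equality only if $Y$ has independent coordinates.
\end{theo}

\noindent{\bf Remark.} By convexity, $N(t)\le N(1)t\le5t/4$ on $[0,1]$. So
(\ref{H2}) holds whenever
$$
 \big\|(1/x_i)_{i=1}^n\big\|_{N/(10k)}^{-1}\le\min_i x_i .
$$
The left side is a quantity of the type which governs $k$-min in \cite{GLSW2}. If
$x_i=i^{-\beta}$ with $\beta\ge0$, then the right side of (\ref{H2}) is at least
$n/(\beta+1)$, and the theorem applies to all $k\le n/(8\beta+8)$.

\medskip

The third theorem deals with sums of $k$-max.

\begin{theo}\label{T3}
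Let $1\le m<n$ and assume that
\begin{equation}\label{H3}
 \cR_m(X)\ge50\,m\max_{1\le i\le n}x_i^2 .
\end{equation}
Then $\cR_m(Y)\le\cR_m(X)$, with equality only if $Y$ has independent coordinates.
\end{theo}

\noindent{\bf Remark.} Put $M_m(t)=F(1/t)/(2m)$. Then (\ref{H3}) holds whenever
$$
 \|x\|_{M_m}\ge9\max_i x_i .
$$
Indeed, in this case the number of $i$ with $|X_i|>9\max_j x_j$ has mean
$\kappa\ge2m$ and variance at most $\kappa$. By Cantelli's inequality it is less than
$m$ with probability at most $\kappa/(\kappa+(\kappa/2+1)^2)\le1/3$, so
$\cR_m(X)\ge54\,m\max_i x_i^2$. In particular, if $r$ of the $x_i$ are at least
$\max_j x_j/K$, then the theorem applies to all $m\le c(K)\,r$, where
$c(K)=F(9K)/2$, whatever the other $x_i$ are. This constant is very small, and we
have not tried to optimize it.

\section{k-min}

We first pass from $Y$ to a vector with independent coordinates by the classical
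device of conditioning on one coordinate at a time. The variances which appear are
conditional variances, and not the variances of the $Y_i$.

\begin{lem}\label{chol}
There is $l\in\cP(x)$ such that, for every Borel function
$h:[0,\infty)^n\to[0,\infty)$ which is nondecreasing in each variable,
$$
 \E\,h(|Y_1|,\dots,|Y_n|)\ge\E\,h(l_1|\xi_1|,\dots,l_n|\xi_n|).
$$
If this $l$ is a permutation of $x$, then $Y$ has independent coordinates.
\end{lem}

\pf Write the covariance matrix of $Y$ as $LL^T$, where $L$ is lower triangular with
positive diagonal $l$. The singular values of $L$ are the $x_i$, so $l\in\cP(x)$ by
(P1). We may assume that $Y_r=\mu_r+l_r\xi_r$, where $\mu_r$ depends only on
$\xi_1,\dots,\xi_{r-1}$.

Suppose that $Y_j$ has already been replaced by $l_j\xi_j$ for all $j>r$. Then only
the $r$-th coordinate depends on $\xi_r$. For fixed $\mu$, the variable
$|\mu+l_r\xi_r|$ is stochastically larger than $|l_r\xi_r|$. Conditioning on all
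$\xi_j$ with $j\ne r$, we see that replacing $Y_r$ by $l_r\xi_r$ does not increase the
expectation of $h$. We do this for $r=n,\dots,1$.

If $l$ is a permutation of $x$, then $\sum_i l_i^2=\tr LL^T$, so $L$ is diagonal.
\qed

The next lemma says that order statistics inherit the second inequality in
(\ref{power}). It is a special case of the closure theorem of Birnbaum, Esary and
Marshall \cite{BEM}; we include the short proof.

\begin{lem}\label{ifra}
Let $W$ be an order statistic of the variables $|z_i\xi_i|$. Then
$\PP(W>st)\le\PP(W>t)^s$ for all $t>0$ and $s\ge1$.
\end{lem}

\pf The event $\{W>t\}$ is an increasing event in independent indicators with means
$p_i=F(t/z_i)$. For any increasing event, let $h(p)$ denote its probability. By
(\ref{power}) it is enough to show that $h(p_1^s,p_2^s,\dots)\le h(p)^s$. We use
induction on the number of indicators. Write $h(p)=p_1h_1+(1-p_1)h_0$, where
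$h_1\ge h_0$ are the conditional probabilities given the first indicator. The
inductive step reduces to
$$
 (p_1h_1)^s-(p_1h_0)^s\le\big(h_0+p_1(h_1-h_0)\big)^s-h_0^s .
$$
This holds because $u\mapsto u^s$ is convex and $p_1h_0\le h_0$.
\qed

We will use the following identity. If $\nu(t)$ is the number of $i$ with
$|Z_i|\le t$, then
\begin{equation}\label{layer}
 \cE_k(Z)=\int_0^\infty2t\,\E\big(k-\nu(t)\big)_+\,dt .
\end{equation}

\begin{lem}\label{spread}
Let $2\le k<n$, $z\in(0,\infty)^n$, $a\ne b$, $z_a\ge z_b$ and $s>0$. Let $z'$ be
obtained from $z$ by replacing $(z_a,z_b)$ with $(z_ae^s,z_be^{-s})$. Let $W$ be the
$(k-1)$-th smallest of the variables $|z_i\xi_i|$, $i\ne a,b$. If
$\PP(W>z'_b)\le e^{-3}$, then $\cE_k(z'\xi)<\cE_k(z\xi)$.
\end{lem}

\pf Let $\nu'(t)$ be the number of $i\ne a,b$ with $|z_i\xi_i|\le t$, and let $I_a$
and $I_b$ be the indicators of $|z_a\xi_a|>t$ and $|z_b\xi_b|>t$. Then
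$$
 (k-\nu)_+=(k-2-\nu')_++(I_a+I_b)\one_{\{\nu'\le k-2\}}+I_aI_b\one_{\{\nu'=k-1\}} .
$$
Since $\{\nu'(t)\le k-2\}=\{W>t\}$, formula (\ref{layer}) gives
$$
 \cE_k(z\xi)=c_0+u(\ln z_a)+u(\ln z_b)
 +\int_0^\infty2t\,F(t/z_a)F(t/z_b)\,\PP(\nu'(t)=k-1)\,dt,
$$
where $c_0$ does not depend on $z_a,z_b$, and
$$
 u(w)=\int_0^\infty2t\,F(te^{-w})\,\PP(W>t)\,dt .
$$
By (\ref{logconv}), the product $F(t/z_a)F(t/z_b)$ decreases when we pass from $z$ to
$z'$. So it suffices to show that $u''(w)<0$ for $w\ge\ln z'_b$.

Put $y=e^w$. Differentiating twice and substituting $t=yv$, we get
$$
 u''(w)=4y^2\int_0^\infty v^2(v^2-1)\,\varphi(v)\,\PP(W>yv)\,dv .
$$
Let $\theta=\PP(W>y)\in(0,e^{-3}]$. By Lemma~\ref{ifra}, $\PP(W>yv)\ge\theta^v$ for
$v\le1$ and $\PP(W>yv)\le\theta^v$ for $v\ge1$. In the same way,
$\varphi(v)\ge\varphi(0)e^{-v/2}$ for $v\le1$, with the opposite inequality for
$v\ge1$. The factor $v^2-1$ changes sign at $v=1$. Hence, with
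$c=\frac12+\ln(1/\theta)\ge\frac72$,
$$
 u''(w)\le4y^2\varphi(0)\int_0^\infty(v^4-v^2)e^{-cv}\,dv
 =4y^2\varphi(0)\Big(\frac{24}{c^5}-\frac2{c^3}\Big)<0,
$$
because $c^2>12$.
\qed

Estimates of the following type appear in \cite{GLSW1,GLSW2,LT}. We need a version
with explicit constants.

\begin{lem}\label{two}
Let $1\le k\le n$ and $z\in(0,\infty)^n$. Then
$$
 \cE_k(z\xi)\ge\frac{k^3}{3\alpha^2S(z)^2}.
$$
If $S_0:=S(z)-(k-1)/\min_i z_i$ is positive, then
$$
 \cE_k(z\xi)\le\frac{k(k+1)(k+2)}{3\alpha^2S_0^2}.
$$
\end{lem}

\pf By (\ref{g1}) below, $\E\,\nu(t)\le\alpha tS(z)$. So (\ref{layer}) and Jensen's
inequality give $\cE_k(z\xi)\ge\int_0^\infty2t(k-\alpha tS(z))_+\,dt$, which is the
first bound.

By (\ref{power}), the $|z_i\xi_i|$ are stochastically smaller than independent
exponential variables with rates $\alpha/z_i$. Given the order in which the latter
are arranged, their spacings are independent and exponential. The rate of each
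spacing is the sum of the rates of the variables not yet reached, so the first $k$
spacings have rates at least $\alpha S_0$. Thus for $j\le k$ the $j$-th smallest
variable has second moment at most $j(j+1)/(\alpha S_0)^2$. Summing over $j$ gives
the second bound.
\qed

\noindent{\bf Proof of Theorem \ref{T1}.}
By Lemma~\ref{chol},
$$
 \PP\Big(\min_i|Y_i|>t\Big)\ge\exp\Big(-\sum_{i=1}^nN(t/l_i)\Big).
$$
By (\ref{logconv}), the sum is a symmetric strictly convex function of
$(\ln l_i)_i$. Its maximum over $\cP(x)$ is therefore attained exactly at the
permutations of $x$, and there the right side equals $\PP(\min_i|X_i|>t)$. The case
of equality follows from the last assertion of Lemma~\ref{chol}.
\qed

\noindent{\bf Proof of Theorem \ref{T2}.}
By Theorem~\ref{T1} we may assume that $k\ge2$, and by scaling that $\min_i x_i=1$.
Then $n\ge S(x)\ge8k$. By Lemma~\ref{chol}, $\cE_k(Y)\ge\cE_k(l\xi)$ with
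$l\in\cP(x)$. So both assertions follow once we show that every minimizer $z$ of
$\cE_k(z\xi)$ on $\cP(x)$ is a permutation of $x$.

Since $\cE_k(z\xi)\le\cE_k(x\xi)$, the two bounds of Lemma~\ref{two} give
$$
 S(z)\ge\frac{k}{\sqrt{(k+1)(k+2)}}\,\big(S(x)-k+1\big)\ge\frac{7k}{\sqrt3}\ge4k .
$$
Suppose that $z$ is not a permutation of $x$. Take $a,b,s$ from (P2), and let
$z'\in\cP(x)$ and $W$ be as in Lemma~\ref{spread}. Let $\nu'$ be the number of
$i\ne a,b$ with $|z_i\xi_i|\le1$. All $z_i$ are at least $1$, so (\ref{g1}) gives
$\E\,\nu'\ge\frac23(4k-2)$. Since $z'_b\ge1$ and $1-e^{-2}\ge\frac67$,
\begin{align*}
 \PP(W>z'_b)\le\PP(\nu'\le k-2)&\le e^{2(k-2)}\,\E\,e^{-2\nu'}
 \le\exp\Big(2k-4-\frac67\,\E\,\nu'\Big)\\
 &\le\exp\Big(-\frac{2k+20}7\Big)\le e^{-3}.
\end{align*}
By Lemma~\ref{spread}, $\cE_k(z'\xi)<\cE_k(z\xi)$, which contradicts the choice of $z$.
\qed

\section{k-max}

In this section $1\le m<n$ is fixed. For a positive definite matrix $\Sigma$, let
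$Z\sim N(0,\Sigma)$ and $\Phi(\Sigma)=\cR_m(Z)$. The function $\Phi$ is smooth, as one
sees by writing it as an integral against the Gaussian density. Let $G=G(\Sigma)$ be
its gradient, that is, the symmetric matrix with $d\Phi=\tr(G\,d\Sigma)$.

Let $\mathcal S$ be the random set of indices of the $m$ largest $|Z_i|$, and let $P$
be the coordinate projection onto $\mathcal S$. For any matrix $E$, differentiating
$\cR_m(Z+tEZ)$ at $t=0$ gives $2\tr(E\Sigma G)=2\,\E\langle PZ,EZ\rangle$. Therefore
\begin{equation}\label{grad}
 (\Sigma G)_{ii}=\E\,Z_i^2\one_{\{i\in\mathcal S\}},\qquad
 G_{ij}=\E\,(\Sigma^{-1}Z)_i\,Z_j\one_{\{j\in\mathcal S\}} .
\end{equation}

Fix an index $i$ and put $\sigma^{-2}=(\Sigma^{-1})_{ii}$. We can write
$Z_i=\sigma(\mu+\xi)$, where $\mu$ is a linear function of $(Z_j)_{j\ne i}$ and $\xi$ is
a standard Gaussian variable independent of $(Z_j)_{j\ne i}$. Then
$(\Sigma^{-1}Z)_i=\xi/\sigma$. Let $J$ be the index of the $m$-th largest of the
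$|Z_j|$, $j\ne i$, and let $\tau=|Z_J|/\sigma$. Almost surely, $i\in\mathcal S$ if and
only if $|\mu+\xi|>\tau$. Define
\begin{equation}\label{ABD}
\begin{gathered}
 A=\int_{|\mu+v|>\tau}\varphi(v)\,dv,\qquad
 B=\tau\big(\varphi(\tau-\mu)+\varphi(\tau+\mu)\big),\\
 D=\varphi(\tau-\mu)-\varphi(\tau+\mu).
\end{gathered}
\end{equation}
Note that $\tau|D|=B\tanh(\tau|\mu|)\le B$. Finally, put
$$
 p_i=\PP(i\in\mathcal S)=\E A>0,\qquad w_{ij}=\E\,B\one_{\{J=j\}}\quad(j\ne i).
$$

\begin{lem}\label{struct}
With this notation,
\begin{equation}\label{entries}
 G_{ii}=\E(A+B),\qquad
 G_{ij}=-\E\,\frac{Z_j}{\sigma}\,D\,\one_{\{J=j\}}\quad(j\ne i),
\end{equation}
\begin{equation}\label{second}
 (\Sigma G)_{ii}(\Sigma^{-1})_{ii}-G_{ii}=\E(\mu^2A+\mu D).
\end{equation}
Moreover, for all $i\ne j$,
\begin{equation}\label{dom}
 G_{ii}=p_i+\sum_{l\ne i}w_{il},\qquad |G_{ij}|\le w_{ij}=w_{ji}.
\end{equation}
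In particular, $G$ is positive definite.
\end{lem}

\pf We condition on $(Z_j)_{j\ne i}$ and integrate in $\xi$. Integration by parts gives
$$
 \E_\xi\,\xi\,\one_{\{|\mu+\xi|>\tau\}}=D,\qquad
 \E_\xi\,\xi(\mu+\xi)\one_{\{|\mu+\xi|>\tau\}}=A+B .
$$
With (\ref{grad}) this gives the formula for $G_{ii}$. Writing
$(\mu+\xi)^2=\mu^2+\mu\xi+\xi(\mu+\xi)$, we also obtain (\ref{second}). For $j\ne i$,
the event $\{j\in\mathcal S\}$ does not depend on $\xi$ unless $j=J$, in which case it
is the event $\{|\mu+\xi|<\tau\}$. This gives the formula for $G_{ij}$.

All of (\ref{dom}) is now clear except the symmetry of $w_{ij}$. Observe that $B$
equals $|Z_J|$ times the sum of the conditional densities of $Z_i$ at $\pm|Z_J|$. So, if
$\rho(z_i,z_j,z')$ denotes the density of $Z$, with $z'\in\R^{n-2}$, then
$$
 w_{ij}=\sum_{\varepsilon,\varepsilon'=\pm1}\int_0^\infty t
 \int_{\Omega_t}\rho(\varepsilon t,\varepsilon't,z')\,dz'\,dt .
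$$
Here $\Omega_t$ consists of those $z'$ which have exactly $m-1$ coordinates of modulus
greater than $t$. This expression is symmetric in $i$ and $j$. Finally, (\ref{dom})
shows that $G$ is strictly diagonally dominant with positive diagonal.
\qed

The next lemma is the heart of the proof. Both sides of it are determined by $\Sigma$
and $G$ alone, and both vanish when $Z_i$ is independent of the other coordinates.

\begin{lem}\label{row}
For every positive definite $\Sigma$ and every $i$,
$$
 G_{ii}^2\,(G^{-1})_{ii}-G_{ii}\le3\Big((\Sigma G)_{ii}(\Sigma^{-1})_{ii}-G_{ii}\Big).
$$
\end{lem}

\pf Let $y\in\R^n$ with $y_i=0$. By (\ref{dom}) and $2|y_jy_l|\le y_j^2+y_l^2$,
$$
 \langle Gy,y\rangle\ge\sum_{j\ne i}y_j^2\,(p_j+w_{ij}).
$$
If $J=j$ and $|\mu+\xi|<\tau$, then $j\in\mathcal S$. Hence
$p_j\ge\E(1-A)\one_{\{J=j\}}$, and
$$
 \langle Gy,y\rangle\ge\E\,y_J^2\,(1-A+B).
$$
Let $e_i$ be the $i$-th coordinate vector. Using (\ref{entries}), and then minimizing
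the integrand over the value of $y_J$, we obtain
$$
 \langle G(e_i+y),e_i+y\rangle
 \ge\E\Big(A+B-2y_J\frac{Z_J}{\sigma}D+y_J^2(1-A+B)\Big)\ge\E\,V,
$$
where
$$
 V=A+B-\frac{\tau^2D^2}{1-A+B}.
$$
The minimum of the left side over $y$ equals $1/(G^{-1})_{ii}$. Thus
$1/(G^{-1})_{ii}\ge\E\,V$.

Since $\tau|D|\le B$,
$$
 (1-A+B)\,V\ge(A+B)(1-A+B)-B^2=A(1-A)+B\ge B>0 .
$$
By the Cauchy--Schwarz inequality,
$$
 G_{ii}^2\,(G^{-1})_{ii}\le\frac{(\E(A+B))^2}{\E\,V}\le\E\,\frac{(A+B)^2}{V}.
$$
Subtracting $G_{ii}=\E(A+B)$, we get
$$
 G_{ii}^2\,(G^{-1})_{ii}-G_{ii}
 \le\E\,\frac{(A+B)\,\tau^2D^2}{(1-A+B)\,V}
 \le\E\,\frac{(A+B)\,\tau^2D^2}{B}.
$$
By Claim~\ref{point} below, the last integrand is at most $3(\mu^2A+\mu D)$. It remains
to apply (\ref{second}).
\qed

We now turn to independent coordinates. For $\lambda\in(0,\infty)^n$ put
$$
 \Psi(\lambda)=\Phi\big(\operatorname{diag}(\lambda)\big),\qquad
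 g_a=\frac{\partial\Psi}{\partial\lambda_a}(\lambda).
$$
Let $W_a$ be the $m$-th largest of the variables $\sqrt{\lambda_j}\,|\xi_j|$, $j\ne a$.
Let $\chi$ be an independent variable with density $2u^2\varphi(u)$ on $(0,\infty)$.
By (\ref{grad}),
\begin{equation}\label{ga}
 g_a=\E\,\xi_a^2\,\one_{\{\sqrt{\lambda_a}|\xi_a|>W_a\}}
 =\PP\big(W_a<\sqrt{\lambda_a}\,\chi\big)>0 .
\end{equation}

\begin{lem}\label{cdf}
Let $\lambda\in(0,1]^n$ and $\Psi(\lambda)\ge50m$. Then for every $a$ the distribution
function $R$ of $W_a$ satisfies
$$
 tR'(t)\ge100\,R(t)\qquad(0<t\le6).
$$
\end{lem}

\pf We have $\Psi(\lambda)\le49m+\sum_j\E(\lambda_j\xi_j^2-49)_+$. Since
$\lambda_j\le1$ and $F(u)e^{u^2/2}$ is decreasing (Claim~\ref{elem}),
\begin{align*}
 \E(\lambda_j\xi_j^2-49)_+&=\int_7^\infty2t\,F\big(t/\sqrt{\lambda_j}\big)\,dt\\
 &\le F\big(6/\sqrt{\lambda_j}\big)\int_7^\infty2t\,e^{-(t^2-36)/2}\,dt
 =2e^{-13/2}F\big(6/\sqrt{\lambda_j}\big).
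\end{align*}
Hence $\sum_jF(6/\sqrt{\lambda_j})\ge\frac12e^{13/2}m\ge300m$.

Fix $t\le6$. For $j\ne a$, let $I_j$ be the indicator of $\sqrt{\lambda_j}|\xi_j|>t$ and
let $q_j=\E I_j$. Put $\nu=\sum_{j\ne a}I_j$ and $\kappa=\E\,\nu$. Then
$\kappa\ge299m$ and $R(t)=\PP(\nu\le m-1)$. Since $q_j\le1$, for every $r$,
\begin{equation}\label{count}
 \sum_{j\ne a}q_j\,\PP(\nu=r,\ I_j=0)\ge(\kappa-r)\,\PP(\nu=r).
\end{equation}
For $1\le r\le m-1$ this gives
$$
 r\,\PP(\nu=r)=\sum_{j\ne a}q_j\,\PP(\nu-I_j=r-1)
 \ge(\kappa-r+1)\,\PP(\nu=r-1)\ge2r\,\PP(\nu=r-1).
$$
Therefore $R(t)\le2\,\PP(\nu=m-1)$.

By (\ref{g2}), $-t\,dq_j/dt\ge q_j(1-q_j)$. Using (\ref{count}) once more,
\begin{align*}
 tR'(t)&\ge\sum_{j\ne a}q_j(1-q_j)\,\PP(\nu-I_j=m-1)
 =\sum_{j\ne a}q_j\,\PP(\nu=m-1,\ I_j=0)\\
 &\ge(\kappa-m+1)\,\PP(\nu=m-1)\ge100\,R(t).
\end{align*}
\qed

\begin{lem}\label{steep}
Let $\lambda\in(0,1]^n$ and $\Psi(\lambda)\ge50m$. If $\lambda_a>\lambda_b$, then
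$g_a/g_b\ge(\lambda_a/\lambda_b)^7$.
\end{lem}

\pf Write $W=W_a$, let $R$ be its distribution function, and put
$h(s)=\PP(W<s\chi)$. The variable $W_b$ is stochastically larger than $W_a$. So by
(\ref{ga}), $g_a=h(\sqrt{\lambda_a})$ and $g_b\le h(\sqrt{\lambda_b})$. It is therefore
enough to prove that $sh'(s)\ge14\,h(s)$ for $0<s\le1$.

Let $H(u)=\PP(\chi>u)=F(u)+2u\varphi(u)$. By (\ref{g2}),
$H(u)\le2\varphi(u)(u+1/u)$. Hence
\begin{equation}\label{chi}
 -uH'(u)=2u^3\varphi(u)\ge(u^2-1)H(u)\ge24\,H(u)\qquad(u\ge5).
\end{equation}
Since $h(s)=\E\,H(W/s)$, we have
\begin{equation}\label{der}
 sh'(s)=\E\,2(W/s)^3\varphi(W/s)
 =\int_0^\infty2(t/s)^3\varphi(t/s)R'(t)\,dt=\E\,s\chi\,R'(s\chi).
\end{equation}
Now
$$
 h(s)\le\PP(5<W<s\chi)+\PP(W<s\chi\le6)+\PP(W\le5,\ s\chi>6).
$$
The first term equals $\E\,H(W/s)\one_{\{W>5\}}$. By (\ref{chi}) and (\ref{der}) it is
at most $sh'(s)/24$. The second term equals $\E\,R(s\chi)\one_{\{s\chi\le6\}}$. By
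Lemma~\ref{cdf} and (\ref{der}) it is at most $sh'(s)/100$. By (\ref{chi}),
$u^{24}H(u)$ decreases on $[5,\infty)$, so the third term is
$$
 R(5)H(6/s)\le(5/6)^{24}R(5)H(5/s)\le h(s)/50 .
$$
Thus $\frac{49}{50}h(s)\le(\frac1{24}+\frac1{100})\,sh'(s)$, which gives
$sh'(s)\ge18\,h(s)$.
\qed

\noindent{\bf Proof of Theorem \ref{T3}.}
By scaling, assume that $\max_i x_i=1$. Let $\mathcal D$ be the set of symmetric
matrices whose vector of eigenvalues $\lambda$ satisfies
$$
 \min_i x_i^2\le\lambda_a\le1\quad(a=1,\dots,n),\qquad\Psi(\lambda)=\cR_m(X).
$$
The set $\mathcal D$ is compact and contains the covariance matrix of $Y$. Also,
$\Phi=\cR_m(X)$ on the diagonal matrices in $\mathcal D$. So both assertions follow once
we show that every maximizer $\Sigma$ of $\Phi$ on $\mathcal D$ is diagonal.

\smallskip\noindent
{\it Step 1: the conditions at a maximizer.} For antisymmetric $K$, the curve
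$e^{tK}\Sigma e^{-tK}$ lies in $\mathcal D$. Differentiating $\Phi$ along it gives
$\tr\big(K(\Sigma G-G\Sigma)\big)=0$. Hence $G$ commutes with $\Sigma$. Let $(u_a)$ be any
common orthonormal eigenbasis, with
$$
 \Sigma u_a=\lambda_au_a,\qquad Gu_a=\gamma_au_a .
$$
By Lemma~\ref{struct}, $\gamma_a>0$.

Let $\lambda_a>\lambda_b$. Keep the eigenvectors fixed, decrease $\lambda_a$ by $t/g_a$,
and increase $\lambda_b$ by $t/g_b+O(t^2)$ in such a way that $\Psi$ is unchanged. This is
possible by the implicit function theorem, and for small $t>0$ the resulting matrix
lies in $\mathcal D$. By maximality, $\gamma_b/g_b\le\gamma_a/g_a$. By (\ref{H3}),
Lemma~\ref{steep} applies, and we obtain
\begin{equation}\label{ratio}
 \gamma_a/\gamma_b\ge(\lambda_a/\lambda_b)^7\qquad\mbox{whenever }\lambda_a>\lambda_b .
\end{equation}

\smallskip\noindent
{\it Step 2: the choice of a row.} Suppose that $\Sigma$ is not diagonal. Let
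$\mathcal I$ be the set of those $j$ for which the $j$-th row of $\Sigma$ has a nonzero
off-diagonal entry. For a row outside $\mathcal I$ we have $\mu=0$ and $D=0$ in
(\ref{ABD}), so by (\ref{entries}) the same row of $G$ has no nonzero off-diagonal entry.
We may therefore choose the basis $(u_a)$ so that $u_a=e_a$ for $a\notin\mathcal I$, while
the $u_a$ with $a\in\mathcal I$ span $\R^{\mathcal I}$.

Choose $i\in\mathcal I$ for which $G_{ii}$ is largest. By (\ref{dom}), every row of $G$
with index in $\mathcal I$ has absolute sum at most $2G_{ii}$. Hence
\begin{equation}\label{gersh}
 \gamma_a\le2G_{ii}\qquad(a\in\mathcal I).
\end{equation}
Put $\pi_a=\langle u_a,e_i\rangle^2$. This is a probability vector supported on
$\mathcal I$. Since $e_i$ is not an eigenvector of $\Sigma$, there are $a,b$ with
$\pi_a\pi_b>0$ and $\lambda_a>\lambda_b$.

\smallskip\noindent
{\it Step 3: the contradiction.} We have
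$$
 G_{ii}=\sum_a\pi_a\gamma_a,\qquad(G^{-1})_{ii}=\sum_a\frac{\pi_a}{\gamma_a},\qquad
 (\Sigma G)_{ii}=\sum_a\pi_a\lambda_a\gamma_a,\qquad
 (\Sigma^{-1})_{ii}=\sum_a\frac{\pi_a}{\lambda_a}.
$$
So Lemma~\ref{row} reads
\begin{equation}\label{pairs}
 \sum_{a,b}\pi_a\pi_b\,G_{ii}\frac{(\gamma_a-\gamma_b)^2}{\gamma_a\gamma_b}
 \le3\sum_{a,b}\pi_a\pi_b\,
 \frac{(\lambda_a-\lambda_b)(\lambda_a\gamma_a-\lambda_b\gamma_b)}{\lambda_a\lambda_b}.
\end{equation}
Both summands are symmetric in $a$ and $b$. A pair with $\lambda_a=\lambda_b$ contributes
zero on the right and a nonnegative amount on the left.

Let $a,b\in\mathcal I$ with $\lambda_a>\lambda_b$, and put $z=\lambda_a/\lambda_b>1$ and
$w=\gamma_a/\gamma_b$. By (\ref{ratio}), $w-1\ge7(z-1)>0$. Consequently
$w-1/z\le(w-1)+(z-1)\le\frac87(w-1)$. Using (\ref{gersh}) in the last step, we obtain
\begin{align*}
 3\,\frac{(\lambda_a-\lambda_b)(\lambda_a\gamma_a-\lambda_b\gamma_b)}{\lambda_a\lambda_b}
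 &=3\gamma_a\frac{(z-1)(w-1/z)}{w}\le\frac{24}{49}\,\gamma_a\frac{(w-1)^2}{w}\\
 &<\frac{\gamma_a}2\cdot\frac{(w-1)^2}{w}
 \le G_{ii}\frac{(\gamma_a-\gamma_b)^2}{\gamma_a\gamma_b}.
\end{align*}
At least one such pair has $\pi_a\pi_b>0$. This contradicts (\ref{pairs}), so $\Sigma$ is
diagonal.
\qed

\section{The Gaussian estimates}\label{gauss}

This section contains the one-dimensional inequalities used above.

\begin{cl}\label{elem}
The function $F(t)e^{t^2/2}$ is decreasing. Moreover,
\begin{equation}\label{g1}
 1-F(t)\le\alpha t\quad(t\ge0),\qquad1-F(t)\ge\tfrac23\,t\quad(0\le t\le1),
\end{equation}
and for $t>0$,
\begin{equation}\label{g2}
 \frac{2\varphi(t)}{1+t}\le F(t)\le\frac{2\varphi(t)}{t},\qquad
 F(t)\big(1-F(t)\big)\le2t\varphi(t).
\end{equation}
\end{cl}

\pf The function $1-F$ is concave, has slope $\alpha$ at $0$, and $1-F(1)>0.68$. This
gives (\ref{g1}).

We have $tF(t)\le2\int_t^\infty v\varphi(v)\,dv=2\varphi(t)$, which also shows that
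$F(t)e^{t^2/2}$ has nonpositive derivative. In particular $F(t)\le e^{-t^2/2}$.
Multiplying this by $1-F(t)\le\alpha t$ gives the last inequality in (\ref{g2}).

Finally, $F(t)-2\varphi(t)/(1+t)$ has derivative $-2t\varphi(t)/(1+t)^2$ and tends to $0$
at infinity, so it is nonnegative.
\qed

\begin{cl}\label{point}
Let $\tau>0$ and $\mu\in\R$, and let $A,B,D$ be given by (\ref{ABD}). Then
$$
 \frac{(A+B)\,\tau^2D^2}{B}\le3\,(\mu^2A+\mu D).
$$
\end{cl}

\pf Both sides are even in $\mu$, so let $\mu\ge0$. Then $D\ge0$, and the left side equals
$$
 A\,\tau D\tanh(\tau\mu)+\tau^2D^2 .
$$
On $[0,\infty)$ the functions $\varphi(v)$, $v\varphi(v)$, $v^2\varphi(v)$ and
$v^3\varphi(v)$ are bounded by $0.4$, $0.25$, $0.3$ and $0.47$, respectively.

\smallskip\noindent
{\it Case 1: $\mu\le1$.} We have $D=\int_{|\tau-\mu|}^{\tau+\mu}v\varphi(v)\,dv$. The
interval of integration has length at most $2\mu$, and $\tau\le v+1$ on it. Hence
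$$
 \tau^2D\le2\mu\,\sup_{v\ge0}v(v+1)^2\varphi(v)\le2\mu\,(0.47+0.6+0.25)\le3\mu .
$$
Since $\tanh(\tau\mu)\le\tau\mu$, the first term is at most $3\mu^2A$. The second is at
most $3\mu D$.

\smallskip\noindent
{\it Case 2: $\mu>1$.} Put $v=\tau-\mu$. Then $D\le\varphi(v)$, so
$$
 \tau D\le(\mu+v)\varphi(v)\le0.4\mu+0.25\le0.65\mu^2 .
$$
Thus the first term is at most $0.65\mu^2A$.

If $v\le0$, then $\tau\le\mu$ and $A\ge1/2$, so $\tau^2D^2\le0.16\mu^2\le\mu^2A$.

If $v>0$, then $\tau\le\mu(1+v)$, and $A\ge F(v)/2\ge\varphi(v)/(1+v)$ by (\ref{g2}). Hence
$$
 \tau^2D^2\le\mu^2(1+v)^2\varphi(v)^2\le\mu^2A\,(1+v)^3\varphi(v)\le2.1\,\mu^2A .
$$
Here we used that $(1+v)^3\varphi(v)$ attains its maximum on $[0,\infty)$ where
$v(1+v)=3$, and that this maximum is less than $2.1$. In both subcases the sum of the two
terms is at most $3\mu^2A$.
\qed

\begin{thebibliography}{99}
{\footnotesize

\bibitem{BEM}
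{\sc Z. W. Birnbaum, J. D. Esary, A. W. Marshall}, {\em A stochastic characterization
of wear-out for components and systems}, Ann. Math. Statist. 37 (1966), 816--825.

\bibitem{DN}
{\sc H. A. David, H. N. Nagaraja}, {\em Order Statistics}, 3rd ed., Wiley (2003).

\bibitem{GJL}
{\sc M. Gao, Z. Ji, C. Liu}, {\em A correlation-gap bound for nonlinear Gaussian PCA},
arXiv:2607.15035 (2026).

\bibitem{GLSW1}
{\sc Y. Gordon, A. E. Litvak, C. Sch\"utt, E. Werner}, {\em On the minimum of several
random variables}, Proc. Amer. Math. Soc. 134 (2006), 3665--3675.

\bibitem{GLSW2}
{\sc Y. Gordon, A. E. Litvak, C. Sch\"utt, E. Werner}, {\em Uniform estimates for order
statistics and Orlicz functions}, Positivity 16 (2012), 1--28.

\bibitem{K}
{\sc D. Kunisky}, {\em A revision of Litvak's conjecture on Gaussian minima and a
volumetric zone conjecture}, arXiv:2605.02023 (2026).

\bibitem{LT}
{\sc A. E. Litvak, K. Tikhomirov}, {\em Order statistics of vectors with dependent
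coordinates, and the Karhunen--Lo\`eve basis}, Ann. Appl. Probab. 28 (2018), 2083--2104.

\bibitem{M}
{\sc S. Mallat}, {\em A Wavelet Tour of Signal Processing: The Sparse Way}, 3rd ed.,
Academic Press (2009).

\bibitem{MZ}
{\sc S. Mallat, O. Zeitouni}, {\em A conjecture concerning optimality of the
Karhunen--Lo\`eve basis in nonlinear reconstruction}, arXiv:1109.0489 (2011).

\bibitem{MOA}
{\sc A. W. Marshall, I. Olkin, B. C. Arnold}, {\em Inequalities: Theory of Majorization
and Its Applications}, 2nd ed., Springer (2011).

\bibitem{S}
{\sc Z. \v{S}id\'ak}, {\em Rectangular confidence regions for the means of multivariate
normal distributions}, J. Amer. Statist. Assoc. 62 (1967), 626--633.

\bibitem{W}
{\sc H. Weyl}, {\em Inequalities between the two kinds of eigenvalues of a linear
transformation}, Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 408--411.

}
\end{thebibliography}

\end{document}
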